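\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\MC}{\mathrm{MC}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Stochastic dominance and multivariate rank dependence]{Stochastic dominance and multivariate rank dependent utility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rank dependent utility has been extended to multivariate risks by means of optimal transport quantiles. We determine which of these preferences respect first order stochastic dominance. With three goods or more, and for a class of reference distributions that includes the standard ones, Yaari's axioms leave only a linear function of the mean plus a multiple of the maximal correlation functional. Neither risk aversion nor differentiability is assumed. Allowing a smooth nonlinear utility of ranks and outcomes adds nothing but an expected utility term, and Quiggin's functional reduces to expected utility. In the dual theory, weak, monotone and strong risk aversion therefore coincide, and risk premia are explicit. Two goods are exceptional: on the unit square we characterize the smooth weights that respect dominance, and they form an infinite dimensional family.\\

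\noindent\textbf{MSC class}: 91B06, 91B16, 49Q22, 60E15
\end{abstract}

\maketitle

\section*{Introduction}

Rank dependent utility owes its form to stochastic dominance. Early accounts of the Allais paradox \cite{Allais} distorted the probability of each outcome separately, and Fishburn \cite{Fishburn} observed that a decision maker who does so will sometimes choose a dominated lottery. Quiggin \cite{Quiggin} and Yaari \cite{Yaari} removed this defect by attaching the weights to ranks. A univariate quantile function rises everywhere when outcomes improve. Every nonnegative weighting of quantiles thus respects dominance, and the shape of the weights is left free to describe attitudes to risk.

Galichon and Henry \cite{GH} carried the construction over to several goods. They define the quantile of a random vector as the optimal transport map from a reference distribution $\mu$, and they axiomatize weighted averages of such quantiles. Charpentier, Galichon and Henry \cite{CGH} study weak, monotone and comparative risk aversion in this model, and propose the derivation of risk premia as the next problem. The same quantiles underlie the risk measures of Ekeland, Galichon and Henry \cite{EGH}, the ranks of \cite{CGHH} and the inequality measures of \cite{FHPR} and \cite{HM}; see \cite{GH26} for a survey. The monotonicity axiom of \cite{GH}, however, applies only when two quantile maps are ordered pointwise. As noted there, a prospect can dominate another without this being the case. The axiom therefore does not guarantee that more is preferred to less, and to our knowledge it has not been determined which weights do.

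We answer this question. With at least three goods, a continuous preference that respects stochastic dominance and satisfies $\mu$-comonotonic independence is represented by a linear function of the mean plus a multiple of the maximal correlation with $\mu$. The weighting function shrinks to $d+1$ numbers. The closest earlier results are the multivariate Kusuoka theorem of \cite{EGH} and Theorem~2 of \cite{GH}, which arrive at maximal correlation from subadditivity and from aversion to all mean preserving spreads respectively. Here no attitude to risk is assumed. Dominance alone forces the decision maker to be risk averse everywhere, risk neutral, or risk loving everywhere. In particular, the inverse S-shaped weights of the univariate theory have no counterpart.

We then show that nonlinear utility does not restore the lost flexibility. Among smooth multivariate versions of the general rank dependent functionals of Green and Jullien \cite{GJ} and Chew and Epstein \cite{CE}, only expected utility plus a multiple of maximal correlation respects dominance. Quiggin's functional respects it only when it is expected utility. The threshold of three goods is sharp. With two goods and the uniform reference distribution on the square, we give an exact characterization of a different kind, which leaves infinitely many degrees of freedom.

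The proof expresses marginal utility as the velocity of the barycenter of a polyhedron whose faces move so as to preserve its mass. We cut the polyhedron down to a needle and exhibit a cycle of four cuts, available only from dimension three on, that shifts this velocity by a fixed amount each time it is run. Since the cycle can be run in either direction, marginal utility takes both signs unless the shift vanishes. Two of the ingredients are borrowed. Prospects with widely separated scales produce nested partitions, as in the Knothe limit of \cite{CGS} and the hierarchical tessellations in \cite{BGMN}. Reduction to needles is the idea of the localization method of \cite{PW} and \cite{LS}.

Section~\ref{sec:dual} states the characterization of the dual theory. Section~\ref{sec:cuts} computes marginal utilities and Section~\ref{sec:three} completes the proof. Section~\ref{sec:nonlinear} treats nonlinear utility and Section~\ref{sec:two} the case of two goods. Section~\ref{sec:premia} derives risk premia and comparative risk aversion.

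\subsection*{Notation and basic definitions}

A \emph{prospect} is a bounded random vector in $\R^d$ on a nonatomic probability space, and $=_d$ denotes equality in distribution. Vectors are ordered componentwise and $\one=(1,\dots,1)$. We say that $X$ \emph{dominates} $Y$ if $\tilde X\ge\tilde Y$ almost surely for some $\tilde X=_dX$ and $\tilde Y=_dY$. A functional $\Phi$ is \emph{monotone} if $\Phi(X)\ge\Phi(Y)$ whenever $X$ dominates $Y$. For $\xi\neq0$, a law invariant $\Phi$ is \emph{$\xi$-monotone} if $\Phi(X+S\xi)\ge\Phi(X)$ for every prospect $X$ and every bounded random variable $S\ge0$.

The random vector $U$ has the absolutely continuous reference distribution $\mu$. By the theorem of Brenier \cite{Brenier} and McCann \cite{McCann}, each prospect $X$ is distributed as $\nabla V(U)$ for a convex Lipschitz function $V$, whose gradient is $\mu$-almost everywhere unique. The map $Q_X=\nabla V$ is the \emph{$\mu$-quantile} of $X$. Prospects are \emph{$\mu$-comonotonic} if each equals its quantile evaluated at one and the same $U$. The \emph{maximal correlation}
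\[
\MC(X)=\E[Q_X(U)\cdot U]
\]
is the largest value of $\E[\tilde X\cdot\tilde U]$ over all $\tilde X=_dX$ and $\tilde U=_dU$. Finally, $1_C$ is the indicator of $C$, $*$ is convolution and $dS$ is surface measure on a hyperplane.

\section{Dual theory and stochastic dominance}\label{sec:dual}

The following conditions on the reference distribution are maintained throughout.

\begin{assumption}[Reference distribution]\label{ass:mu}
The density $\rho$ of $\mu$ vanishes outside an open convex set $K$, and there is a finite, possibly empty, set $\Sigma\subset K$ with the following properties.
\begin{enumerate}
\item $\rho$ is positive and $C^\infty$ on $\Omega=K\setminus\Sigma$.
\item $(1+|u|)^{d+3}\rho(u)$ is bounded outside each neighborhood of $\Sigma$.
\item On no nonempty open subset of $\Omega$ is $\dv(\rho u)$ a linear combination of $\partial_1\rho,\dots,\partial_d\rho$.
\end{enumerate}
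\end{assumption}

Condition (3) only excludes densities that are locally homogeneous of degree $-d$ about some point. The assumption holds for every log-concave density that is smooth inside its support, hence for Gaussian distributions and for uniform distributions on cubes and balls. It also holds, with $\Sigma=\{0\}$, for the spherical uniform distribution of \cite{CGHH}, whose density on the unit ball is proportional to $|u|^{1-d}$.

Our axioms are those of Yaari \cite{Yaari}, with comonotonicity understood as in \cite{GH} and dominance in its usual sense.

\begin{assumption}[Yaari's axioms]\label{ass:yaari}
The relation $\succsim$ on prospects has the following properties.
\begin{enumerate}
\item It is complete and transitive, and its upper and lower contour sets are closed under convergence in distribution of uniformly bounded prospects.
\item $X\succsim Y$ if $X$ dominates $Y$, and $t\one\succ s\one$ if $t>s$.
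\item If $X,Y,Z$ are $\mu$-comonotonic, $X\succsim Y$ and $\alpha\in[0,1]$, then $\alpha X+(1-\alpha)Z\succsim\alpha Y+(1-\alpha)Z$.
\end{enumerate}
\end{assumption}

\begin{theorem}[Dual theory with three goods or more]\label{thm:yaari}
Let $d\ge3$. A relation satisfies Assumption~\ref{ass:yaari} if and only if it is represented by
\begin{equation}\label{eq:main}
\Phi(X)=b\cdot\E X+a\,\MC(X),
\end{equation}
where $a\in\R$ and $b\in\R^d$ are not both zero and $au+b\ge0$ for all $u\in K$.
\end{theorem}

For a Gaussian reference distribution, this leaves only risk neutrality. To prove the theorem, we regard a preference as a linear form on transport potentials.

\begin{definition}[Dual form]
A dual form is a linear form $L$ on the Lipschitz functions on $K$ with the following two properties.
\begin{itemize}
\item[(L1)] $L(g_n)\to L(g)$ if the gradients $\nabla g_n$ are bounded in $L^\infty(K)$ and converge to $\nabla g$ in $L^\infty$ on bounded subsets of $K$.
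\item[(L2)] $L(V_n)\to L(V)$ if the $V_n$ are convex, uniformly Lipschitz and converge pointwise to $V$.
\end{itemize}
By {\rm(L1)}, $L$ vanishes on constants, so $\Phi(X)=L(V)$, where $Q_X=\nabla V$, defines a functional on prospects. We call $L$ monotone or $\xi$-monotone when $\Phi$ is.
\end{definition}

The functionals $\E[\phi(U)\cdot Q_X(U)]$ of \cite{GH} and \cite{CGH} correspond to
\[
L_\phi(g)=\E[\phi(U)\cdot\nabla g(U)],
\]
which is a dual form for every $\mu$-integrable weight $\phi$. We write $L_{a,b}$ for $L_\phi$ with $\phi(u)=au+b$. It corresponds to (\ref{eq:main}).

\begin{proposition}[Linear representation]\label{prop:linear}
A relation that satisfies Assumption~\ref{ass:yaari} is represented by a monotone dual form.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
By (1) and (2), there is a unique number $\Phi(X)$ with $X\sim\Phi(X)\one$. The functional $\Phi$ represents $\succsim$, is monotone, and is continuous in the sense of (1). Constants are comonotonic with every prospect, so two applications of (3) give $\Phi(\alpha X+(1-\alpha)Y)=\alpha\Phi(X)+(1-\alpha)\Phi(Y)$ for comonotonic $X$ and $Y$. As $\Phi(0)=0$, the map $L(V)=\Phi(\nabla V(U))$ is additive and positively homogeneous on convex Lipschitz functions. It satisfies (L2), because pointwise convergence of convex functions entails almost everywhere convergence of their gradients.

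Extend $L$ linearly to differences of such functions. Monotonicity gives $L(g)\le\operatorname{ess\,sup}_K\max_i\partial_ig$. The Hahn--Banach theorem extends $L$ to all Lipschitz functions with the same bound. In particular, $L(g)\ge0$ when $\nabla g\ge0$.

To check (L1), take a basis $\theta_1,\dots,\theta_d$ of vectors with positive coordinates and put
\[
h_R(u)=\sum_{j}\big[(\theta_j\cdot u-R)_+-(-\theta_j\cdot u-R)_+\big].
\]
Then $\nabla h_R\ge0$, and $\nabla h_R\ge c\one$ outside a bounded set, with $c>0$ independent of $R$. If $g_n\to0$ in the sense of (L1), there is thus a constant $C$ such that, for all $\varepsilon,R>0$, we eventually have $\pm\nabla g_n\le\varepsilon\one+C\nabla h_R$. Hence $\limsup|L(g_n)|\le\varepsilon+CL(h_R)$, and $L(h_R)\to0$ as $R\to\infty$ by (L2).
\end{proof}

The substance of Theorem~\ref{thm:yaari} lies in the next result, proved in Section~\ref{sec:three}. It only requires one good, or one bundle, to be desirable.

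\begin{theorem}[Rigidity of quantile weights]\label{thm:rigid}
Let $d\ge3$ and let $L$ be a dual form that is $\xi$-monotone for some $\xi\ne0$. There are unique $a\in\R$ and $b\in\R^d$ such that $L(g)=L_{a,b}(g)$ for every Lipschitz function $g$ on $\R^d$ that is convex or $C^1$. Moreover, $\xi\cdot(au+b)\ge0$ on $K$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:yaari}]
For necessity, combine Proposition~\ref{prop:linear} with Theorem~\ref{thm:rigid}, applied to each coordinate vector $\xi$. Conversely, (\ref{eq:main}) is the maximum (if $a\ge0$) or the minimum (if $a\le0$) of $\E[(a\tilde U+b)\cdot\tilde X]$ over all couplings. It is therefore continuous, and monotone when $au+b\ge0$ on $K$. It is additive on comonotonic prospects, and $\Phi(\one)=\one\cdot\E[aU+b]>0$.
\end{proof}

\begin{remark}
Let $\mu$ be uniform on the unit cube, $d\ge3$, and let each good carry its own weighting function, $\phi(u)=(\phi_1(u_1),\dots,\phi_d(u_d))$. Testing Theorem~\ref{thm:rigid} on functions of one coordinate shows that $L_\phi$ violates dominance unless all the $\phi_i$ are affine with the same slope.
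\end{remark}

\section{Marginal utility of nested prospects}\label{sec:cuts}

In this section $d\ge2$ and $L$ is a dual form. We compute the effect of improving one outcome of a finite prospect whose outcomes have very different magnitudes. The ranks are then assigned to outcomes by successive cuts. Since $L$ may be irregular, we translate all the cuts by a common vector $y$ and average over $y$.

\begin{definition}[Chain of cuts]
Let half-spaces $\{\theta_k\cdot z\le t_k\}$, $k=1,\dots,n$, have boundaries $H_k$, and define cells $C_0=\R^d$ and $C_k=C_{k-1}\cap\{\theta_k\cdot z\le t_k\}$. They form a chain over an open ball $N\subset\R^d$ if, for all $k$ and all $y\in N$, the hyperplane $y+H_k$ meets $\Omega\cap\operatorname{int}(y+C_{k-1})$ and the set $y+(H_k\cap C_{k-1})$ does not meet $\Sigma$.
\end{definition}

For an affine function $\ell$ and $k\le j$, put
\[
A_{jk}[\ell](y)=\frac1{|\theta_k|}\int_{H_k\cap C_j}\ell(z)\rho(y+z)\,dS(z).
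\]
A hyperplane that meets $K$ meets $\partial K$ in a set of zero surface measure. By dominated convergence, $A_{jk}[\ell]$ is thus continuous on $N$, and $A_{kk}[1]>0$. Next, for continuous $\chi$ with compact support in $N$, put
\[
\int\chi\,d\eta_j[\ell]=L\big(\chi*(\ell1_{C_j})\big).
\]
We use this for $\ell=1$, and for any affine $\ell$ when $C_j$ or $K$ is bounded. The gradient of the convolution is then bounded on $K$ by a multiple of $\sup|\chi|$, so $\eta_j[\ell]$ is a signed Radon measure on $N$ by (L1). The \emph{velocities} $v_1,\dots,v_n$ of the cuts are the measures on $N$ defined recursively by $T_j[1]=0$, where
\begin{equation}\label{eq:T}
T_j[\ell]=\eta_j[\ell]+\sum_{k\le j}A_{jk}[\ell]\,v_k.
\end{equation}
If $L$ is viewed as an infinitesimal change in $\mu$, then $v_k$ is the rate at which $t_k$ must move to preserve the mass of $C_k$, and $T_j[\ell]$ is the resulting rate of change of the integral of $\ell$ over $C_j$.

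When $L=L_\phi$, with $\phi$ continuous and of at most linear growth, all these measures are continuous functions of $y$. Differentiating the convolution gives
\begin{equation}\label{eq:Tphi}
T_j[\ell]=\int_{C_j}\phi\cdot\nabla\ell\;\rho\,dz+\sum_{k\le j}\frac1{|\theta_k|}\int_{H_k\cap C_j}\ell\,(v_k-\theta_k\cdot\phi)\,\rho\,dS,
\end{equation}
with $\phi$ and $\rho$ evaluated at $y+z$. If $\phi(u)=au+b$, then $\theta_k\cdot\phi$ is constant on $H_k$. It equals $v_k$ by induction, and only the first integral remains.

\begin{proposition}[Marginal utility]\label{prop:cuts}
Let $L$ be $\xi$-monotone. For every chain such that $C_n$ or $K$ is bounded, $T_n[\xi\cdot z]\ge0$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:cuts}]
Fix a continuous $\chi\ge0$ with compact support in $N$. All limits below are uniform for $y$ in this support.

\emph{Step 1: the prospects.} For large $M$, let $f_k(z)=M^{n-k}(\theta_k\cdot z-t_k)$ for $k\le n$, let $f_{n+1}=0$, and write $x_k=\nabla f_k$. Let $D_k^M$ be the polyhedron on which $f_k$ is the largest of these functions, and $F_{ij}^M=D_i^M\cap D_j^M$. The $H_k$ are distinct, so for large $M$ the $x_k$ are distinct and no three of the $f_k$ agree on a hyperplane. We have $D_{n+1}^M=D_{n+1}:=C_n$. As $M\to\infty$, $D_k^M$ tends to $D_k:=C_{k-1}\setminus C_k$ for $k\le n$, and $F_{ij}^M$ tends to $H_i\cap D_j$ for $i<j$. By the latter we mean that the hyperplane $\{f_i=f_j\}$ tends to $H_i$ and that the indicator of the projection of $F_{ij}^M$ on $H_i$ converges almost everywhere. Limit points of $F_{ij}^M$ lie in $H_i\cap C_{i-1}$, so $y+F_{ij}^M$ stays away from $\Sigma$. Surface integrals against $\rho$ therefore converge, by dominated convergence.

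Consider the convex functions
\[
V_{\varepsilon,c}(z)=\max\{f_1(z)+c_1,\dots,f_n(z)+c_n,\ \varepsilon\,\xi\cdot z\}.
\]
Let $P_k(y,\varepsilon,c)$, $k\le n$, be the probability that at $z=U-y$ the maximum is attained by an index larger than $k$. The mass of a polyhedron is differentiated by integrating the normal displacement of its facets against the density, as in \cite{GKL}. Thus $P_k$ is $C^1$ in $(\varepsilon,c)$ near zero, with derivatives jointly continuous in $(y,\varepsilon,c)$. Its derivative at zero in the direction $(1,\delta_1,\dots,\delta_n)$ is
\begin{equation}\label{eq:mass}
\sum_{i\le k<j}\frac1{|x_j-x_i|}\int_{F_{ij}^M}(\delta_j-\delta_i)\rho(y+z)\,dS,\qquad\text{where }\delta_{n+1}=\xi\cdot z.
\end{equation}
Multiply by $M^{n-k}$ and let $M\to\infty$. Only the terms with $i=k$ survive. In the unknowns $\gamma_j=\delta_{j+1}-\delta_j$ for $j<n$ and $\gamma_n=-\delta_n$, the limits vanish if and only if
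\begin{equation}\label{eq:gamma}
\sum_{j\ge k}\gamma_jA_{jk}[1]+A_{nk}[\xi\cdot z]=0,\qquad k=1,\dots,n.
\end{equation}
This system is triangular with positive diagonal. For large $M$, the expressions (\ref{eq:mass}) therefore vanish for a unique $\delta^M(y)$, which is continuous in $y$ and converges to the solution $\delta(y)$ of the limiting system.

Fix such an $M$. The implicit function theorem gives $c(y,\varepsilon)=\varepsilon\delta^M(y)+o(\varepsilon)$, continuous in $y$, along which all the $P_k$ are constant. Put $V^{y,\varepsilon}(u)=V_{\varepsilon,c(y,\varepsilon)}(u-y)$. The distribution of $\nabla V^{y,\varepsilon}(U)$ is obtained from that of $\nabla V^{y,0}(U)$ by replacing the outcome $0$ with $\varepsilon\xi$. Hence $L(V^{y,\varepsilon})\ge L(V^{y,0})$ for small $\varepsilon>0$.

\emph{Step 2: averaging.} By (L2), applied to Riemann sums, $L(g_\varepsilon)\ge0$ for
\[
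g_\varepsilon=\frac1\varepsilon\int\chi(y)\,(V^{y,\varepsilon}-V^{y,0})\,dy.
\]
The gradient of this function is
\[
\nabla g_\varepsilon(u)=\frac1\varepsilon\int\chi(u-z)\big[\nabla V_{\varepsilon,c}(z)-\nabla V_{0,0}(z)\big]_{c=c(u-z,\varepsilon)}\,dz.
\]
For $u\in K$, the term $\varepsilon\xi\cdot z$ matters only for $z$ in a fixed bounded set, since $C_n$ or $K$ is bounded. The points where three of the $f_k$ are within $O(\varepsilon)$ of the maximum occupy a volume $O(\varepsilon^2)$ in any ball of given radius. Elsewhere, the bracket equals $\varepsilon\xi1_{C_n}$, except in a layer along each $F_{ij}^M$. This layer has signed thickness $\varepsilon(\delta_j^M-\delta_i^M)/|x_j-x_i|+o(\varepsilon)$, and the bracket there is $\pm(x_j-x_i)+O(\varepsilon)$, with the sign of the thickness. By uniform continuity of $\chi$ and $\delta^M$, $\nabla g_\varepsilon$ converges uniformly on $K$ to
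\begin{equation}\label{eq:grad}
\xi\,(\chi*1_{C_n})(u)+\sum_{i<j}\frac{x_j-x_i}{|x_j-x_i|}\int_{F_{ij}^M}\chi(u-z)(\delta_j^M-\delta_i^M)\,dS(z),
\end{equation}
where $\delta_k^M$ is evaluated at $u-z$ for $k\le n$ and $\delta^M_{n+1}=\xi\cdot z$. This is the gradient of
\[
g^M=\chi*(\xi\cdot z\,1_{C_n})+\sum_{k\le n}(\chi\delta_k^M)*1_{D_k^M},
\]
so $L(g^M)\ge0$ by (L1).

As $M\to\infty$, (\ref{eq:grad}) stays bounded and converges locally uniformly. Its limit is the gradient of the function obtained from $g^M$ by dropping the superscripts $M$. Up to a constant, this function is $\chi*(\xi\cdot z\,1_{C_n})+\sum_j(\chi\gamma_j)*1_{C_j}$. By (L1) again, and since $\chi$ is arbitrary,
\[
\eta_n[\xi\cdot z]+\sum_j\gamma_j\eta_j[1]\ge0.
\]
The equations $T_j[1]=0$ and (\ref{eq:gamma}) give
\begin{equation}\label{eq:adjoint}
\sum_j\gamma_j\eta_j[1]=-\sum_kv_k\sum_{j\ge k}\gamma_jA_{jk}[1]=\sum_kA_{nk}[\xi\cdot z]\,v_k,
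\end{equation}
so the preceding inequality reads $T_n[\xi\cdot z]\ge0$.
\end{proof}

\section{Rigidity with three goods or more}\label{sec:three}

Let $d\ge3$ and let $L$ be a $\xi$-monotone dual form. We first show that small cubes can only move by translation and dilation. We then deduce Theorem~\ref{thm:rigid}.

\subsection{Velocities of a cube}

Denote by $\eta$ the restriction of $L$ to $C_c^\infty(\R^d)$, which is a Schwartz distribution. The computations of this subsection take place in the space of Schwartz distributions in $y\in N$. A family of these is called smooth in a parameter if its value on each test function is. Smooth families may be multiplied by smooth functions of $y$ and the parameter, and differentiated or integrated in the parameter, by the usual rules. The family $z\mapsto\eta(y+z)$ is smooth, and
\[
\eta_j[\ell]=\int_{C_j}\ell(z)\,\eta(y+z)\,dz
\]
for bounded $C_j$. We suppress $y$, writing $\eta$ and $\rho$ for $\eta(y+z)$ and $\rho(y+z)$. Derivatives are taken in $z$.

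Choose orthonormal coordinates in which no coordinate of $\xi$ is zero, and let $B=[0,r]^d$. We call $(B,N)$ an \emph{admissible cube} if $y+B\subset\Omega$ for $y\in N$ and the cuts $z_1\ge0$, $z_1\le r$, \dots, $z_d\ge0$, $z_d\le r$ form a chain over $N$. The velocity of a cut $z_i=\text{const}$ will be counted in the direction of increasing $z_i$, whichever side is kept. Since (\ref{eq:T}) is additive over pieces of a cell, this velocity does not depend on the side kept, and it is unaffected by a parallel cut made immediately before. Let $p_i^-$ and $p_i^+$ be the velocities of the faces $z_i=0$ and $z_i=r$ of $B$, and put $\kappa_i=(p_i^+-p_i^-)/r$.

\begin{proposition}[Cubes move homothetically]\label{prop:cube}
For an admissible cube, $\kappa_1=\dots=\kappa_d=:\kappa$, and
\begin{equation}\label{eq:cube}
\eta+\dv\big(\rho\,(p^-+\kappa z)\big)=0\qquad\text{for all }z\in B.
\end{equation}
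\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:cube}]
Any further cut through the interior of the current cell prolongs the chain, so Proposition~\ref{prop:cuts} applies to all the cells constructed below.

\emph{Step 1: parallel cuts.} Fix $s_1,\dots,s_{d-1}\in(0,r)$ and a small $h>0$. Cut $B$ successively down to the boxes
\[
B_i=\prod_{l\le i}[s_l,s_l+h]\times[0,r]^{d-i},\qquad i=0,\dots,d-1.
\]
Let $J_i^h(\sigma)$ be the velocity of the cut $z_i=\sigma$ of $B_{i-1}$, and $\bar\rho(\sigma)$ the integral of $\rho$ over this cut. Writing the contributions of opposite faces as integrals of derivatives, we can put the equation that defines this velocity in the form
\begin{multline*}
\int_{B_{i-1}\cap\{z_i\le\sigma\}}\Big(\eta+\sum_{l<i}\partial_l\big(\rho J_l^h(z_l)\big)+\sum_{l>i}\partial_l\big(\rho\,(p_l^-+\kappa_lz_l)\big)\Big)dz\\
+\bar\rho(\sigma)J_i^h(\sigma)-\bar\rho(0)p_i^-=0.
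\end{multline*}
It gives $J_i^h(0)=p_i^-$ and $J_i^h(r)=p_i^+$. Divide by $h^{i-1}$ and rescale the first $i-1$ variables to $[0,1]$. By induction on $i$, $J_i^h(\sigma)$ is smooth in $(s_1,\dots,s_{i-1},\sigma,h)$ down to $h=0$. Call $J_i(s_1,\dots,s_{i-1},\sigma)$ its value at $h=0$. Differentiating the equation for $i=d$ in $\sigma$, we obtain
\begin{equation}\label{eq:knothe}
\eta+\sum_i\partial_i(\rho J_i)=0,\qquad J_i=J_i(z_1,\dots,z_i),\qquad J_i|_{z_i=0}=p_i^-,\quad J_i|_{z_i=r}=p_i^+.
\end{equation}

\emph{Step 2: needles.} Fix $k<l<d$, which is possible because $d\ge3$. Fix also an interval $I=[\alpha,\beta]\subset(0,r)$, and write $x=z_d$. For affine functions $q_1,q_2$ from $I$ to $(0,1]$, consider the needle
\[
C(q_1,q_2)=\{z\in B_{d-1}:\ x\in I,\ z_k-hq_1(x)\le s_k,\ z_l-hq_2(x)\le s_l\}.
\]
The cuts $x\ge\alpha$ and $x\le\beta$ lead from $B_{d-1}$ to $C(1,1)$. From then on, a single cut replaces $q_1$ or $q_2$ with any strictly smaller positive affine function. Write the velocities of the two corresponding faces as $J_k^h(s_k)+h\dot q_1$ and $J_l^h(s_l)+h\dot q_2$. For $C(1,1)$, the quantities $\dot q_1$ and $\dot q_2$ tend to $\partial_kJ_k$ and $\partial_lJ_l$ as $h\to0$.

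Let $P=(J_1^h(s_1),\dots,J_{d-1}^h(s_{d-1}),0)$, and split the velocity of each face $\{\theta\cdot z=t\}$ of a needle into $\theta\cdot P$ and a remainder. By the divergence theorem, the first parts contribute the integral of $P\cdot\nabla(\ell\rho)$ over the needle to (\ref{eq:T}). The remainders vanish on the lower faces $z_i=s_i$. They equal $h\dot q_1$ and $h\dot q_2$ on the two upper faces just mentioned, and $h(\partial_iJ_i+o(1))$ on the other upper faces. The ends have velocities $J_d^h(\alpha)$ and $J_d^h(\beta)$. If $\dot q_1$ and $\dot q_2$ converge as $h\to0$, then $h^{1-d}T[\ell]$ thus converges to
\begin{multline*}
\int_I\Big\{q_1q_2\Big(\ell\eta+P\cdot\nabla(\ell\rho)+\ell\rho\sum_{i\ne k,l,d}\partial_iJ_i\Big)+\ell\rho\,(\dot q_1q_2+q_1\dot q_2)\Big\}dx\\
+\big[q_1q_2\,\ell\rho J_d\big]_\alpha^\beta .
\end{multline*}
Here $P$, $\dot q_1$ and $\dot q_2$ stand for their limits, and functions are evaluated at $(s_1,\dots,s_{d-1},x)$. Put $\lambda=\partial_kJ_k+\partial_lJ_l$, which does not depend on $x$. By (\ref{eq:knothe}) and integration by parts, the limit equals
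\begin{equation}\label{eq:needle}
\int_I\Big\{J_d\,(\ell q_1q_2)'-\lambda\,\ell q_1q_2+q_1q_2\,P\cdot\nabla\ell+\ell\,(\dot q_1q_2+q_1\dot q_2)\Big\}\rho\,dx.
\end{equation}
After each cut, the new $\dot q_i$ solves the linear equation $h^{1-d}T[1]=0$, in which its coefficient converges smoothly to a positive function of $y$. By induction, $\dot q_1$ and $\dot q_2$ do converge along any fixed finite sequence of cuts.

Let $\langle\cdot\rangle$ denote the average over $I$ with weight proportional to $\rho$, and let $\Cov$ and $\Var$ refer to this average. Put $\nu_i=\dot q_i/\langle q_i\rangle$. The vanishing of (\ref{eq:needle}) for $\ell=1$ reads
\begin{equation}\label{eq:nu}
\nu_1+\nu_2=-\Gamma(q_1,q_2),\qquad\Gamma(q_1,q_2)=\frac{\langle J_d\,(q_1q_2)'\rangle-\lambda\langle q_1q_2\rangle}{\langle q_1\rangle\langle q_2\rangle}.
\end{equation}
A cut that changes $q_1$ leaves $\nu_2$ unchanged, and conversely. The function $\Gamma$ is symmetric, and it is unaffected when an argument is multiplied by a positive constant.

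\emph{Step 3: the cycle.} Make four cuts so that, up to positive constant factors, $(q_1,q_2)$ runs through
\[
(1,1)\longrightarrow(x,1)\longrightarrow(x,x)\longrightarrow(1,x)\longrightarrow(1,1).
\]
The factors are chosen so small that each new function lies strictly below the one it replaces. By (\ref{eq:nu}), the cycle adds to $\nu_1$, and subtracts from $\nu_2$, the quantity
\[
\Delta=\Gamma(1,1)-2\Gamma(x,1)+\Gamma(x,x)=\frac{2\Cov(x,J_d)-\lambda\Var(x)}{\langle x\rangle^2}.
\]
Exchanging the roles of $q_1$ and $q_2$ has the opposite effect. For any integer $m$, we can therefore shift $(\nu_1,\nu_2)$ by $(m\Delta,-m\Delta)$.

Having done so, make one more cut, to a needle of type $(x,1)$. By Proposition~\ref{prop:cuts}, (\ref{eq:needle}) is nonnegative for $\ell=\xi\cdot z$. After division by $\langle q_1\rangle\langle q_2\rangle\int_I\rho$, the only terms that depend on $m$ are
\[
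\nu_1\langle\ell\rangle+\nu_2\frac{\langle x\ell\rangle}{\langle x\rangle}.
\]
There is thus a Schwartz distribution $\Delta_0$ such that
\[
\Delta_0-m\,\xi_d\,\frac{\Var(x)}{\langle x\rangle}\,\Delta\ge0\qquad\text{for all }m\in\mathbb Z.
\]
Apply this to nonnegative test functions and let $m\to\pm\infty$. Since $\xi_d\ne0$, we get $\Delta=0$, that is, $2\Cov(x,J_d)/\Var(x)=\lambda$. Shrinking $I$ to a point yields
\begin{equation}\label{eq:strain}
2\,\partial_dJ_d=\partial_kJ_k+\partial_lJ_l\qquad\text{for all }k<l<d.
\end{equation}

\emph{Step 4: conclusion.} The right side of (\ref{eq:strain}) does not depend on $z_d$. So $J_d$ is affine in $z_d$, and the boundary values in (\ref{eq:knothe}) give $\partial_dJ_d=\kappa_d$. For $1<l<d$, $\partial_lJ_l=2\kappa_d-\partial_1J_1$ does not depend on $z_l$, so it equals $\kappa_l$. Then $\partial_1J_1=2\kappa_d-\kappa_2$ does not depend on $z_1$, so it equals $\kappa_1$. Hence $J_i=p_i^-+\kappa_iz_i$ for all $i$, and $2\kappa_d=\kappa_k+\kappa_l$.

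The argument applies to the same cube, with the same face velocities, when the coordinates are taken in any other order in Step~1. Thus $2\kappa_j=\kappa_k+\kappa_l$ for all distinct $j,k,l$, which forces the $\kappa_i$ to be equal. Equation (\ref{eq:cube}) now follows from (\ref{eq:knothe}).
\end{proof}

\subsection{From cubes to preferences}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
\emph{Step 1: the rate of dilation is constant.} Call $\omega\in C_c^\infty(\Omega)$ \emph{normalized} if $\int\omega\dv(\rho u)=1$ and $\int\omega\nabla\rho=0$. By Assumption~\ref{ass:mu}(3), each nonempty open subset of $\Omega$ contains the support of a normalized function.

Let $(B,N)$ be an admissible cube, let $y_0\in N$, and let $\omega$ be normalized and supported in the interior of $y_0+B$. With $u=y+z$, equation (\ref{eq:cube}) reads
\[
\eta+\kappa\dv(\rho u)+(p^--\kappa y)\cdot\nabla\rho=0.
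\]
Multiplying by $\omega(y+z)$ and integrating over $z\in B$ gives $\kappa=-L(\omega)$ for $y$ near $y_0$. Every point of $\Omega$ is interior to some such $y_0+B$. It therefore has a neighborhood such that $L$ takes a single value on the normalized functions supported there. Overlapping neighborhoods give the same value, and $\Omega$ is connected. Hence there is a number $a$ with $\kappa=a$ for all admissible cubes, in all the coordinate systems allowed.

\emph{Step 2: prospects with two outcomes.} Let $\theta$ be a unit vector that is neither parallel nor orthogonal to $\xi$. It is the first vector of an orthonormal basis in which $\xi$ has no zero coordinate. Let $\rho_\theta$ be the density of $\theta\cdot U$, which is continuous and positive on $\mathcal T=(\theta\cdot K)\setminus(\theta\cdot\Sigma)$, and let
\[
\Lambda(t)=L\big((\theta\cdot u-t)_+\big).
\]
By (L2), $\Lambda$ is continuous, with limits $0$ at $+\infty$ and $L(\theta\cdot u)$ at $-\infty$. It is constant on each component of the complement of $\theta\cdot K$.

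For the first cut $\theta\cdot z\ge0$, integration by parts in $y$ gives $\eta_1[1]=-\Lambda'(\theta\cdot y)$. Hence $p_1^-=v(\theta\cdot y)$ and $p_1^+=v(\theta\cdot y+r)$, where $v=-\Lambda'/\rho_\theta$ is a measure on $\mathcal T$. Each point of $\theta\cdot K$ has a neighborhood in which any two points $t<t+r$ of $\mathcal T$ are the positions of the first two faces of a translate $y+B$ of an admissible cube. By Step~1, $v(t+r)-v(t)=ar$ there. So $v-at$ is constant on the part of $\mathcal T$ in that neighborhood. As $\theta\cdot K$ is an interval, $v=at+\beta$ on $\mathcal T$ for a single constant $\beta$. Integrating,
\[
\Lambda(t)=\E\big[(a\,\theta\cdot U+\beta)\,1_{\{\theta\cdot U>t\}}\big].
\]
Letting $t\to-\infty$ gives $\beta=\theta\cdot b$, where $b_i=L(u_i)-a\,\E U_i$. Thus $L$ and $L_{a,b}$ agree on $(\theta\cdot u-t)_+$. By (L2), they do so for all $\theta$ and $t$.

\emph{Step 3: all prospects.} By piecewise linear interpolation and (L1), the two forms agree on $C^1$ Lipschitz functions of $\theta\cdot u$, and so on trigonometric polynomials. Each function in $C_c^\infty(\R^d)$ is a limit of trigonometric polynomials in the sense of (L1), as one sees by periodizing it with a large period and truncating the Fourier series. Cutting off and mollifying extends the equality to $C^1$ Lipschitz functions. Mollifying and using (L2) extends it to convex Lipschitz functions.

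The parameters are unique, since $L_{a,b}(\omega)=-a$ for normalized $\omega$ and linear functions then determine $b$. Finally, Proposition~\ref{prop:cuts} and (\ref{eq:Tphi}) give $\int_{y+B}\xi\cdot(au+b)\,d\mu\ge0$ for admissible cubes. Hence $\xi\cdot(au+b)\ge0$ on $K$.
\end{proof}

\section{Nonlinear utility and probability weighting}\label{sec:nonlinear}

Quiggin's model combines a weighting of ranks with a utility of outcomes. Its multivariate version allows no weighting at all.

\begin{corollary}[Quiggin's functional]\label{cor:quiggin}
Let $d\ge3$, let $w$ be a $\mu$-integrable real function and let $W$ be a nonconstant $C^1$ function on $\R^d$. If $\Phi(X)=\E[w(U)W(Q_X(U))]$ is $\xi$-monotone for some $\xi\ne0$, then $w$ is $\mu$-almost everywhere constant.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:quiggin}]
Choose $x$ with $p=\nabla W(x)\ne0$. As $\varepsilon\downarrow0$, $(\Phi(x+\varepsilon X)-\Phi(x))/\varepsilon$ tends to $\E[w(U)\,p\cdot Q_X(U)]$. So $L_{wp}$ is $\xi$-monotone, and it agrees with some $L_{a,b}$ by Theorem~\ref{thm:rigid}. Testing on functions of $\theta\cdot u$ with $\theta\perp p$ gives $a=0$ and $b=cp$ for some $c\in\R$. Testing on $C_c^\infty(\R^d)$ then shows that $(w-c)\rho$ is invariant under translations along $p$. Being integrable, it vanishes.
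\end{proof}

Take for $w$ the indicator of a set $A$ with $0<\mu(A)<1$. The corollary shows that each coordinate of $\E[Q_X(U)\mid U\in A]$ can fall when outcomes improve. This applies to trimmed means, tail means and integrated quantiles based on optimal transport ranks.

We now let utility depend on rank and outcome in an arbitrary smooth way, as in \cite{GJ} and \cite{CE}. In dimension one, such a functional is monotone as soon as the utility increases with the outcome.

\begin{theorem}[General rank dependent utility]\label{thm:general}
Let $d\ge3$. Let $\psi$ be $C^3$ on $K\times\R^d$, with $\psi$, $\nabla_x\psi$ and $D_x^2\psi$ bounded by a multiple of $1+|u|$ when $x$ ranges over a bounded set. The functional $\Phi(X)=\E[\psi(U,Q_X(U))]$ is monotone if and only if
\[
\Phi(X)=\E W(X)+a\,\MC(X)
\]
for a number $a$ and a $C^1$ function $W$ such that $\nabla W(x)+au\ge0$ for all $x\in\R^d$ and $u\in K$.
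\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
A functional of this form is the maximum or the minimum of $\E[W(\tilde X)+a\tilde U\cdot\tilde X]$ over couplings, so it is monotone. Suppose conversely that $\Phi$ is monotone.

\emph{Step 1: small risks.} Fix $x$ and put $\phi=\nabla_x\psi(\cdot,x)$. As in the proof of Corollary~\ref{cor:quiggin}, $L_\phi$ is monotone. By Theorem~\ref{thm:rigid}, it agrees with $L_{a(x),b(x)}$, where $a(x)u+b(x)\ge0$ on $K$. Testing on a normalized function and on linear functions shows that $a$ and $b$ are $C^1$. Now test on functions of $\theta\cdot u$ and differentiate in $x$ in a direction $e$. With $\Psi(u)=D_x^2\psi(u,x)$, this gives
\begin{equation}\label{eq:cond}
\E[\theta\cdot\Psi(U)e\mid\theta\cdot U]=(e\cdot\nabla a)\,\theta\cdot U+\theta\cdot\partial_eb .
\end{equation}

\emph{Step 2: one large outcome.} Fix $s>0$ and a unit vector $\theta$ with positive coordinates, and put
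\[
\Theta(u)=\frac{\psi(u,x+s\theta)-\psi(u,x)}s-\theta\cdot\phi(u).
\]
We claim that $\Theta$ depends only on $\theta\cdot u$. Consider the following chain over a small ball around $y=0$. The first cut is $\theta\cdot z\le t$. The next $2(d-1)$ cuts are perpendicular to it and leave on $H_1$ a small $(d-1)$-dimensional cube $R\subset\Omega$. The last cut is $\theta\cdot z\ge t-h$. All these hyperplanes are chosen to avoid $\Sigma$.

Let $\xi\ge0$. In the notation of the proof of Proposition~\ref{prop:cuts}, the prospects $x+sM^{1-n}\nabla V^{0,\varepsilon}(U)$ increase with $\varepsilon$ in the sense of dominance. At $\varepsilon=0$, their outcomes are $\tilde x_k=x+sM^{1-n}x_k$. Differentiating $\Phi$ at $\varepsilon=0$ and dividing by $sM^{1-n}$ gives
\[
\int_{C_n}\xi\cdot\phi\,d\mu+\sum_{i<j}\int_{F_{ij}^M}(\delta_j^M-\delta_i^M)\,\frac{\psi(u,\tilde x_j)-\psi(u,\tilde x_i)}{|\tilde x_j-\tilde x_i|}\,\rho\,dS\ge0.
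\]
We have $\tilde x_1=x+s\theta$, while the other outcomes tend to $x$ as $M\to\infty$. The difference quotient therefore tends to $-\theta_i\cdot\phi/|\theta_i|$ if $i\ge2$, and to $-\theta\cdot\phi-\Theta$ if $i=1$. In the limit, the terms that do not involve $\Theta$ add up to $\eta_n[\xi\cdot z]+\sum_j\gamma_j\eta_j[1]$, computed for $L_\phi$. This is $T_n[\xi\cdot z]$ by (\ref{eq:adjoint}). By Step~1 and (\ref{eq:Tphi}), we obtain
\[
\int_{H_1}\Big(\xi\cdot z\,1_{C_n}+\sum_j\gamma_j1_{C_j}\Big)\Theta\rho\,dS\le\int_{C_n}\xi\cdot(a(x)u+b(x))\,d\mu .
\]

Let $h\to0$. The right side tends to zero. Solving (\ref{eq:gamma}) from $k=n$ down to $k=1$ shows that $-\gamma_n$ tends to the $\rho$-weighted mean of $\xi\cdot z$ over $R$, and that the other $\gamma_j$ tend to zero. Hence $\xi\cdot z$ and $\Theta$ have nonpositive $\rho$-weighted covariance over $R$. Shrinking $R$ to a point gives $\xi\cdot\Pi\nabla\Theta\le0$, where $\Pi$ is the orthogonal projection on $\theta^\perp$. By continuity this holds throughout $K$. As $\xi\ge0$ is arbitrary, $\Pi\nabla\Theta\le0$. A nonpositive vector orthogonal to $\theta$ is zero, and $K$ is convex, so the claim follows. Dividing $\Theta$ by $s$ and letting $s\to0$, we find that $\theta\cdot\Psi(u)\theta$ depends only on $\theta\cdot u$.

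\emph{Step 3: separation.} By (\ref{eq:cond}) with $e=\theta$, we now have
\[
\theta\cdot\Psi(u)\theta=(\theta\cdot\nabla a)(\theta\cdot u)+\theta\cdot\partial_\theta b
\]
for all $u\in K$ and all $\theta$ in an open cone. Hence $\Psi(u)-\frac12(\nabla a\otimes u+u\otimes\nabla a)$ does not depend on $u$. Insert this in (\ref{eq:cond}), with $e=\nabla a$ and a unit vector $\theta\perp\nabla a$. The coefficient of $\theta\cdot U$ is $\frac12|\nabla a|^2$ on the left and $|\nabla a|^2$ on the right. So $\nabla a=0$.

Since $x$ was arbitrary, $a$ is constant and $D^2_x\psi$ does not depend on $u$. Thus $\psi(u,x)=\psi(u,0)+x\cdot\nabla_x\psi(u,0)+W_0(x)$ for some function $W_0$. Step~1 at $x=0$ gives the stated form, with $W(x)=W_0(x)+b(0)\cdot x+\E\psi(U,0)$. By uniqueness in Theorem~\ref{thm:rigid}, $b(x)=\nabla W(x)$, which gives the stated inequality.
\end{proof}

\section{Rank dependent utility with two goods}\label{sec:two}

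In the plane, a needle has only one transverse direction and the cycle of Section~\ref{sec:three} is not available. The conclusion changes accordingly.

\begin{theorem}[Dual theory with two goods]\label{thm:two}
Let $\mu$ be uniform on $[0,1]^2$ and let $\phi$ be $C^1$ on the closed square. Then $\E[\phi(U)\cdot Q_X(U)]$ is monotone if and only if there is a constant $c$ such that
\begin{itemize}
\item[(a)] $\dv\phi=2c$;
\item[(b)] $\phi_1(0,\cdot)$ and $\phi_2(\cdot,0)$ are nonincreasing and at least $\max(-c,0)$;
\item[(c)] $\phi_1(1,\cdot)$ and $\phi_2(\cdot,1)$ are nondecreasing and at least $\max(c,0)$.
\end{itemize}
\end{theorem}

For instance, $\phi(u)=(1-u_1,u_2)$ gives a monotone preference that is risk averse in the first good and risk loving in the second. The weight $\phi(u)=(k(u_1),\,1+(1-u_2)k'(u_1))$ qualifies for every smooth concave $k$ with $k(0)=k(1)=0$ and $k'\ge-1$. Different functions $k$ give different functionals, as prospects in the first good show. Theorem~\ref{thm:yaari} therefore fails for $d=2$.

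\begin{proof}[Proof of Theorem~\ref{thm:two}]
\emph{Necessity.} All velocities are continuous in $y$, so we apply Proposition~\ref{prop:cuts} at $y=0$. Put $f=\dv\phi$. Consider a rectangle inside the square, reached by four cuts, with orthonormal axes $e,e'$ and abscissa $x=e\cdot z\in[\alpha,\beta]$. Let $v_\alpha,v_\beta$ be the velocities of its ends along $e$, and $v_0$ that of its lower side along $e'$. Cut it down to a strip of height $hq(x)$ above the lower side, with $q$ affine, and write the velocity of the new side as $v_0+h\dot q$. For $\ell$ depending only on $x$, as $h\to0$,
\begin{equation}\label{eq:strip}
h^{-1}T[\ell]\to v_\beta\,q(\beta)\ell(\beta)-v_\alpha\,q(\alpha)\ell(\alpha)+\int_\alpha^\beta\ell\,(\dot q-fq)\,dx,
\end{equation}
with $f$ evaluated on the lower side. Moreover $h^{-1}T[e'\cdot z]\to v_0\int_\alpha^\beta q$.

By (\ref{eq:strip}), a transverse cut at distance $\tau$ from an end has velocity $v+O(\tau)$. Here $v$ is the velocity of that end if $q$ is positive there, and $v=-\dot q/q'$ if $q$ vanishes there. Apply Proposition~\ref{prop:cuts} to the short piece so obtained, divide by its area, and let $h\to0$ and then $\tau\to0$. This gives
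\begin{equation}\label{eq:end}
v\,e+v_0\,e'\ge0.
\end{equation}

If $q$ is a small multiple of $x-\alpha$, the strip is a triangle, and $T[1]=0$ determines the value of $v$ at its tip. The same holds for a small multiple of $\beta-x$. These two values are, respectively,
\begin{equation}\label{eq:reset}
v_\beta-\frac1{\beta-\alpha}\int_\alpha^\beta(x-\alpha)f\,dx\qquad\text{and}\qquad v_\alpha+\frac1{\beta-\alpha}\int_\alpha^\beta(\beta-x)f\,dx.
\end{equation}
Discarding a piece of length $\tau$ at the tip creates a new end of positive height, with this velocity up to $O(\tau)$. We may therefore alternate the two operations. In the limit $\tau\to0$, $m$ rounds add
\[
\frac m{\beta-\alpha}\int_\alpha^\beta(\alpha+\beta-2x)f\,dx
\]
to $v_\beta$. If the coordinates of $e$ have opposite signs, (\ref{eq:end}) bounds $v$ on both sides, so the integral vanishes. It does so on all segments of the open square parallel to $e$, and differentiating in $\beta$ shows that $f$ is constant along them. As $e$ ranges over an open set of directions, (a) follows.

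Now take the rectangle given by the cuts $u_2\ge s$, $u_2\le s+r$, $u_1\ge\alpha$, $u_1\le\beta$, with $e=(1,0)$. By (\ref{eq:end}) and (\ref{eq:reset}), the numbers $v_\alpha$, $v_\beta$, $v_\beta-c(\beta-\alpha)$ and $v_\alpha+c(\beta-\alpha)$ are nonnegative. Let $\alpha\to0$, $\beta\to1$ and then $r\to0$. By (\ref{eq:Tphi}), applied to the discarded end pieces, $v_\alpha\to\phi_1(0,s)$ and $v_\beta\to\phi_1(1,s)$. This gives the lower bounds on $\phi_1$ in (b) and (c).

Finally, take the cuts $u_1\ge\alpha$, $u_1\le\beta$, $u_2\le h$. By (\ref{eq:Tphi}), $T_3[z_1]$ tends to $-\int_\alpha^\beta x\,(\phi_2(x,0)-\bar\phi)\,dx$ as $h\to0$, where $\bar\phi$ is the mean of $\phi_2(\cdot,0)$ over $[\alpha,\beta]$. This is nonnegative for all $\alpha<\beta$, so $\phi_2(\cdot,0)$ is nonincreasing. With $u_2\ge1-h$ as the last cut, we find that $\phi_2(\cdot,1)$ is nondecreasing. Exchanging the goods completes the proof of (b) and (c).

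\emph{Sufficiency.} The weight $cu+\max(-c,0)\one$ is nonnegative on the square, so it gives a monotone functional as in the proof of Theorem~\ref{thm:yaari}. Subtracting it, we may assume that $c=0$. Then $L_\phi(V)$ is the integral of $V\phi\cdot n$ over the boundary of the square, where $n$ is the outer normal. It involves only the four functions in (b) and (c). Approximating these in $L^1$, while keeping their signs, monotonicity and integrals, we may assume that they are smooth and constant near $0$ and $1$.

Let $X$ dominate $Y$. By translation and scaling, we may place both in a compact subset of the open square. Adding a small independent smooth noise and mixing with a small multiple of $\mu$ preserves dominance. By continuity, we may thus assume that $X$ and $Y$ have smooth positive densities $f_1$ and $f_0$ on the square, constant near the boundary.

Extend $f_t=(1-t)f_0+tf_1$ to the torus $(\R/2\mathbb Z)^2$ by even reflection. For a smooth positive periodic density of mean one, the equation $f_t(\nabla V_t)\det D^2V_t=1$ has a smooth solution with $D^2V_t$ positive definite and $V_t-|u|^2/2$ periodic, unique up to a constant \cite{Cordero}. Once normalized, $V_t$ is smooth in $t$ by the implicit function theorem. By uniqueness it is even in each variable. So $\nabla V_t$ maps the square onto itself and each side increasingly onto itself, and it is the quantile of $f_t$.

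Fix $t$ and write $V=V_t$. We construct a function $W$, of class $C^2$ on the closed square and smooth inside, such that $j=\nabla W(\nabla V)$ is divergence free and $j\cdot n=\phi\cdot n$. The boundary condition prescribes $\partial_2W=G_i(x_1)$ on $\{x_2=i\}$ and $\partial_1W=\tilde G_i(x_2)$ on $\{x_1=i\}$, for $i=0,1$. These four functions are smooth, nonnegative and constant near the ends. They are nonincreasing for $i=0$ and nondecreasing for $i=1$. The function
\[
W_0=\Big(x_2-\frac{x_2^2}2\Big)G_0(x_1)+\frac{x_2^2}2G_1(x_1)+\Big(x_1-\frac{x_1^2}2\Big)\tilde G_0(x_2)+\frac{x_1^2}2\tilde G_1(x_2)
\]
satisfies the boundary condition. The even periodic extension of $\dv(\nabla W_0(\nabla V))$ is Lipschitz, and its integral is zero because the total flux of $\phi$ is zero. The equation
\[
\dv\big((D^2V)^{-1}\nabla\zeta\big)=-\dv\big(\nabla W_0(\nabla V)\big)
\]
thus has a $C^2$ solution on the torus, even in each variable, and so with no flux through the sides. Then $W=W_0+\zeta\circ(\nabla V)^{-1}$ has the required properties.

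The function $W$ is a local utility at $f_t$. Indeed, by the divergence theorem and the identity $\int W(\nabla V_{t'})\,du=\int Wf_{t'}\,dx$, valid for all $t'$,
\[
\frac d{dt}L_\phi(V_t)=\int\nabla W(\nabla V_t)\cdot\nabla\partial_tV_t\,du=\int W\,(f_1-f_0)\,dx.
\]
It remains to show that $W$ is nondecreasing. We use the classical maximum principle for derivatives of solutions of planar elliptic equations; see \cite[Chapters 3 and 12]{GT}. The equation $\dv j=0$ reads $\sum A_{il}\partial_{il}W=0$, with $A=D^2V\circ(\nabla V)^{-1}$. Dividing by $A_{22}$ and differentiating in $x_1$ shows that $p=\partial_1W$ solves
\[
\partial_1\Big(\frac{A_{11}\partial_1p+2A_{12}\partial_2p}{A_{22}}\Big)+\partial_{22}p=0.
\]
This equation is uniformly elliptic, with smooth coefficients and no term of order zero. We have $p\ge0$ on the closed vertical sides, $\partial_2p=G_0'\le0$ on the bottom side and $\partial_2p=G_1'\ge0$ on the top side. The strong maximum principle and Hopf's lemma exclude a negative minimum. So $\partial_1W\ge0$, and $\partial_2W\ge0$ by symmetry. Hence $L_\phi(V_1)\ge L_\phi(V_0)$.
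\end{proof}

\section{Increasing risk aversion and risk premia}\label{sec:premia}

We return to $d\ge3$ and to the questions of \cite{CGH}. A functional is \emph{weakly risk averse} if $\Phi(\E X)\ge\Phi(X)$ for all $X$, and \emph{strongly risk averse} if $\Phi(X)\ge\Phi(Y)$ whenever $\E[Y\mid X]=X$. Following \cite{CGH}, it is \emph{averse to monotone increases in risk} if $\Phi(X+Z)\le\Phi(X)$ whenever $Z$ is centered and $\mu$-comonotonic with $X$. A functional $\tilde\Phi$ is \emph{more risk averse} than $\Phi$ if, for $\mu$-comonotonic $X$ and $Z$, $\Phi(X+Z)=\Phi(X)$ implies $\tilde\Phi(X+Z)\le\tilde\Phi(X)$.

With $U'$ an independent copy of $U$, consider the Gini-type index
\[
\mathcal G(X)=\MC(X)-\E U\cdot\E X=\tfrac12\,\E\big[(Q_X(U)-Q_X(U'))\cdot(U-U')\big],
\]
which is positive unless $X$ is constant. By Theorem~\ref{thm:yaari}, the certainty equivalent of a preference that satisfies Assumption~\ref{ass:yaari} is
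\begin{equation}\label{eq:gini}
\Phi(X)=p\cdot\E X-\alpha\,\mathcal G(X),\qquad p\ge0,\quad p\cdot\one=1,
\end{equation}
with $p=b+a\,\E U$ and $\alpha=-a$.

\begin{corollary}[Risk attitudes]\label{cor:attitudes}
Let $d\ge3$ and let two preferences satisfy Assumption~\ref{ass:yaari}, with certainty equivalents $\Phi$ and $\tilde\Phi$ and parameters $(p,\alpha)$ and $(\tilde p,\tilde\alpha)$.
\begin{itemize}
\item[(a)] Weak risk aversion, aversion to monotone increases in risk, strong risk aversion and concavity of $\Phi$ are each equivalent to $\alpha\ge0$.
\item[(b)] The risk premia of $X$, that is, the vectors $\pi$ with $X\sim\E X-\pi$, are the solutions of $p\cdot\pi=\alpha\,\mathcal G(X)$.
\item[(c)] $\tilde\Phi$ is more risk averse than $\Phi$ if and only if $\tilde p=p$ and $\tilde\alpha\ge\alpha$.
\end{itemize}
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:attitudes}]
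The index $\mathcal G$ is sublinear and additive on comonotonic prospects. If $\E[Y\mid X]=X$, then $\mathcal G(X)\le\mathcal G(Y)$, as one sees by coupling $U$ optimally with $X$ and independently of $Y$ given $X$. So $\alpha\ge0$ implies the four properties in (a). Each of them implies $\alpha\ge0$, because $\mathcal G(X)$ and $\mathcal G(-X)$ are positive for nonconstant $X$. Part (b) is read off (\ref{eq:gini}).

By additivity, the comparison in (c) says that $\Phi(Z)=0$ implies $\tilde\Phi(Z)\le0$, as in Theorem~4 of \cite{CGH}. Constants $Z=\pm x$ with $p\cdot x=0$ force $\tilde p=p$. Given this, $\Phi(Z)=0$ implies $\tilde\Phi(Z)=(\alpha-\tilde\alpha)\mathcal G(Z)$, and any prospect can be translated so that $\Phi(Z)=0$.
\end{proof}

The first two properties in (a) are shown to be equivalent in \cite{CGH}, and the last two in \cite{GH}. What is new is that dominance closes the gap between the two pairs, which it does not do for univariate risks.

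\section*{Conclusion}

With one good, weighting outcomes by their ranks reconciles probability distortion with stochastic dominance. With three goods or more and ranks defined by optimal transport, dominance allows a single kind of rank dependence, the maximal correlation term. This gives maximal correlation an axiomatic foundation that does not appeal to risk aversion, and it reduces risk premia and comparative risk aversion to a price vector and one coefficient. It also shows that richer attitudes to multivariate risk cannot be obtained by reweighting these quantiles without sometimes preferring less to more. With two goods the admissible weights are richer, and we have described the smooth ones for the uniform distribution on the square. Other planar reference distributions, and reference distributions outside Assumption~\ref{ass:mu}, remain to be treated.

\end{document}
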